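\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Bx}{Box}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A Gromov--Witten Theory for Irrational Toric Stacks}
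\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Gromov--Witten classes in every genus for the toric stack of an arbitrary simple polytope, rational or not. They are the unique continuous extension of the normalized Gromov--Witten classes of toric orbifolds. They satisfy the axioms of a cohomological field theory, with a Haar integral in place of the trace at a non-separating node. In genus zero we prove a mirror theorem for them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper extends Gromov--Witten theory, in all genera, from toric orbifolds to irrational toric stacks. These spaces were introduced by Prato and Battaglia--Prato under the name of toric quasifolds \cite{Prato,BP}, and have since been studied as leaf spaces of foliations \cite{BZ} and as quantum toric stacks \cite{KLMV}. Every simple polytope gives rise to one. They move in continuous families, in which the toric orbifolds are the rational points. Their cohomology rings are well understood, and satisfy the hard Lefschetz theorem \cite{McMullen}. The constructions of Gromov--Witten invariants in \cite{CR,AGV} do not apply to them, because their isotropy groups are infinite and their orbit spaces need not be Hausdorff. To our knowledge no Gromov--Witten theory has been defined for them, even in genus zero.

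We show that there is a canonical such theory. Multiply the genus-$g$ classes of a toric orbifold by the $(2g-1)$th power of the covolume of its lattice. Theorem~\ref{thm:existence} says that these normalized classes converge when the orbifold approaches an irrational toric stack, and that the limit is independent of the approximation. Theorem~\ref{thm:axioms} says that the limits satisfy the usual axioms. There are now infinitely many twisted sectors, and the sum over sectors at a non-separating node becomes an integral. Theorem~\ref{thm:mirror} is a mirror theorem: an explicit hypergeometric series with real exponents lies on the Givental cone of the theory.

In particular, every irrational toric stack has an associative quantum cohomology ring (Corollary~\ref{cor:QH}). The results also say something about ordinary orbifolds. If $X$ is a projective toric manifold and $A$ runs through an equidistributing sequence of finite subgroups of its torus, then $|A|^{1-2g}$ times the genus-$g$ classes of $[X/A]$ converge (Corollary~\ref{cor:quotients}). The formula of Coates--Lee--Corti--Tseng for the $J$-function of a weighted projective space \cite{CLCT} holds for all positive real weights (Example~\ref{ex:wps}).

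We do not construct a moduli space of maps to an irrational stack. We define the classes by an integral over decorated graphs, and prove that continuity characterizes them. Our starting points are Liu's localization formula for toric orbifolds \cite{Liu} and the Grothendieck--Riemann--Roch formulas of Chiodo and Tseng \cite{Chiodo,Tseng}. Two features of the irrational case need new arguments. Edges can have arbitrarily small degree, and their weights then become unbounded. Also, the sector at a node can change type under approximation, so the gluing axioms do not pass term by term to the limit.

The closest earlier result is the mirror theorem of Coates--Corti--Iritani--Tseng for toric Deligne--Mumford stacks \cite{CCIT}, which generalizes Givental's \cite{Givental} and contains the rational case of Theorem~\ref{thm:mirror}. We use their description of invariant curves and their calculation at a fixed point, together with the recursive method of Givental and Brown \cite{Brown}. Bayer--Cadman \cite{BC} gave a closed formula for genus-zero Hurwitz--Hodge classes as functions of the ages. Large isotropy groups also appear in \cite{JPPZ}, where one extracts the constant term of a polynomial in the order of the group. Here we extract the leading term.

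Section~\ref{sec:fans} introduces irrational stacky fans and Section~\ref{sec:results} states the results. The graph sum is constructed in Section~\ref{sec:graphs}. Sections~\ref{sec:continuity}, \ref{sec:axioms} and~\ref{sec:mirror} prove the three theorems in turn.

\section{Irrational Toric Stacks}\label{sec:fans}

\subsection{Stacky Fans}

\begin{defn}
A \emph{stacky fan} $(\Sigma,v,N)$ consists of:
\begin{itemize}
\item a complete simplicial fan $\Sigma$ in $\RR^n$ that admits a strictly convex piecewise linear function;
\item generators $v_1,\dots,v_m$ of its rays;
\item a subgroup $N\subset\RR^n$ that contains every $v_i$.
\end{itemize}
It is \emph{rational} if $N$ is a lattice. We write $\Lambda$ for the closure of $N$.
\end{defn}

We regard cones also as subsets of $\{1,\dots,m\}$. The associated toric stack is $\X=[U/G]$. Here $U\subset\CC^m$ is the set of points whose vanishing coordinates form a cone, and $G=\{t\in\CC^m:\sum t_iv_i\in N\}/\ZZ^m$ acts with eigenvalues $e^{2\pi\sqrt{-1}\,t_i}$. For rational stacky fans this is a projective toric orbifold \cite{BCS}. For finitely generated $N$ it is a toric quasifold.

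The letters $\sigma$, $\sigma'$ always denote maximal cones. For $x\in\CC^n$ let $x^\sigma\in\CC^m$ be the vector supported on $\sigma$ with $x=\sum x_i^\sigma v_i$. For $x\in\RR^n$ put $\Psi(x)=x^\sigma$, where $\sigma$ contains $x$, and let $\supp x$ be the support of $\Psi(x)$. For any cone $\tau$ let $N_\tau=\bigoplus_{i\in\tau}\ZZ v_i$. Set
\[
\vol_\sigma=|\det(v_i:i\in\sigma)|,\qquad G_\sigma=\Lambda/N_\sigma,\qquad
\Bx=\{b\in\Lambda:\Psi_i(b)<1\text{ for all }i\}.
\]
The elements of $\Bx$ supported on $\sigma$ represent the elements of the compact group $G_\sigma$. For $b\in\Bx$ put $\hat b=\sum\langle-\Psi_i(b)\rangle v_i$, where $\langle\cdot\rangle$ is the fractional part.

Let $\mu$ be the Haar measure on $\Lambda$ for which the quotient of Lebesgue measure by $\mu$ gives $\RR^n/\Lambda$ volume one. Then $G_\sigma$ has mass $\vol_\sigma$. If $\Lambda=\RR^n$ then $\mu$ is Lebesgue measure. If $\Lambda$ is a lattice then $\mu$ is $\covol(\Lambda)$ times counting measure.

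Degrees lie in $\LL=\{\beta\in\RR^m:\sum\beta_iv_i=0\}$. The Mori cone $\NE\subset\LL$ is defined by the inequalities $\sum\varphi(v_i)\beta_i\ge0$, for all convex piecewise linear functions $\varphi$ on $\Sigma$. Fix a strictly convex $\varphi$, and call $E(\beta)=\sum\varphi(v_i)\beta_i$ the \emph{energy}. It is positive on $\NE\setminus\{0\}$.

\subsection{Chen--Ruan Cohomology}

As in \cite{BCS,Liu}, the equivariant Chen--Ruan cohomology is $H=\bigoplus_{x\in\Lambda}\RR\,y^x$. The product $y^xy^{x'}$ is $y^{x+x'}$ if $x$ and $x'$ lie in a common cone, and zero otherwise. We put $\deg y^x=\sum_i\Psi_i(x)$ and $D_i=y^{v_i}$. Let $R$ be the ring of real polynomials in the equivariant parameter $\chi\in\CC^n$. A linear form $\ell\in R$ acts on $H$ as $\sum\ell(v_i)D_i$. We have
\[
H=\bigoplus_{b\in\Bx}H_b,\qquad H_b=y^b\,\RR[D_1,\dots,D_m].
\]
Write
\[
u^\sigma=\chi^\sigma,\qquad e_\sigma=\prod_{i\in\sigma}u_i^\sigma,\qquad \delta_\sigma=\vol_\sigma e_\sigma .
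\]
Call $\chi$ \emph{generic} if for every $\sigma$ the numbers $u_i^\sigma$, $i\in\sigma$, are non-zero and pairwise linearly independent over $\RR$. This is an open dense condition. Given a generic $\chi$, we choose logarithms of the $u_i^\sigma$ in order to define their real powers.

For $\phi=y^bf(D)\in H_b$ and $\sigma\supset\supp b$, the \emph{component} of $\phi$ at $\sigma$ is
\[
\phi_\sigma=f(u^\sigma)\prod_{i\in\sigma}(u_i^\sigma)^{\Psi_i(b)} .
\]
The Poincar\'e pairing between $H_b$ and $H_{\hat b}$ is
\[
(\phi,\phi')=\sum_{\sigma\supset\supp b}\phi_\sigma\phi'_\sigma/\delta_\sigma .
\]
The module $H_b$ is the face ring of the star of $\supp b$. It is free of finite rank over $R$, and the pairing is $R$-valued and perfect. These facts do not need rationality; see \cite{Brion}. Let $\Delta_b\in H_b\otimes_RH_{\hat b}$ be the inverse of the pairing. At a generic $\chi$ the components are coordinates on $H_b$. If $\epsilon_{\sigma,b}$ is the corresponding basis, then
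\begin{equation}\label{eq:diagonal}
\Delta_b=\sum_{\sigma\supset\supp b}\delta_\sigma\,\epsilon_{\sigma,b}\otimes\epsilon_{\sigma,\hat b}.
\end{equation}

\subsection{Rational Approximation}

\begin{defn}
A \emph{marked fan} is a stacky fan together with $b_1,\dots,b_p\in\Bx$ and $\beta\in\LL$ such that $d=\beta-\sum_a\Psi(b_a)$ lies in $\ZZ^m$. A sequence of marked fans, indexed by $r$, \emph{converges} to this one if:
\begin{enumerate}
\item the simplicial complex of $\Sigma$, the sets $\supp b_a$ and the vector $d$ agree with those of the limit;
\item $v^{(r)}\to v$ and $b_a^{(r)}\to b_a$;
\item $\int F\,d\mu^{(r)}\to\int F\,d\mu$ for every compactly supported continuous function $F$ on $\RR^n$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:approx}
Every marked fan is a limit of rational marked fans.
\end{lem}

\begin{proof}
Choose coordinates in which $\Lambda=\RR^k\times\ZZ^{n-k}$, and write $x=(x',x'')$ accordingly. Choose rational vectors $\Psi_a^{(r)}\to\Psi(b_a)$ that have the same support as $\Psi(b_a)$ and satisfy $\sum_i\Psi^{(r)}_{a,i}v_i''=b_a''$. If $\beta=0$, require also that $\sum_a\Psi_a^{(r)}=-d$. This is possible because the conditions are linear with integer coefficients.

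Put $\beta^{(r)}=d+\sum_a\Psi_a^{(r)}$, so that $\sum\beta_i^{(r)}v_i''=0$. Keep the $v_i''$ fixed, and choose rational vectors $v_i'^{(r)}\to v_i'$ with $\sum\beta_i^{(r)}v_i'^{(r)}=0$. If $\beta=0$ this is no condition, and otherwise we solve for one vector with $\beta_i\ne0$. For large $r$ the vectors $v_i^{(r)}$ span a projective fan with the same simplicial complex. Finally take $b_a^{(r)}=\sum_i\Psi_{a,i}^{(r)}v_i^{(r)}$ and $N^{(r)}=M_r^{-1}\ZZ^k\times\ZZ^{n-k}$, where $M_r\to\infty$ is sufficiently divisible.
\end{proof}

\section{The Main Theorems}\label{sec:results}

Throughout, we assume that $p\ge1$ or $g\ge2$, and we take $\Mbar_{0,1}$ and $\Mbar_{0,2}$ to be points. For a rational stacky fan and $\phi_1,\dots,\phi_p\in H[z]$, let
\[
\mathrm{GW}_{g,p,\beta}(\phi_1,\dots,\phi_p)\in R\otimes H^\bullet(\Mbar_{g,p};\RR)
\]
be the equivariant Gromov--Witten class of $\X$. The variable $z$ stands for the descendant class $\bar\psi$. We use the weighted virtual class, as in \cite{Tseng,Liu}.

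\begin{thm}\label{thm:existence}
There is a unique way to assign to every stacky fan a collection of $R$-multilinear maps
\[
\Omega_{g,p,\beta}\colon H[z]^{p}\to R\otimes H^\bullet(\Mbar_{g,p};\RR),\qquad\beta\in\LL,
\]
with the following properties.
\begin{enumerate}
\item $\Omega_{g,p,\beta}$ vanishes on $\prod_aH_{b_a}[z]$ unless $\beta\in\NE$ and $\beta-\sum_a\Psi(b_a)\in\ZZ^m$.
\item For a rational stacky fan, $\Omega_{g,p,\beta}=\covol(N)^{2g-1}\,\mathrm{GW}_{g,p,\beta}$.
\item For fixed polynomials $f_a$, the class $\Omega_{g,p,\beta}\big(y^{b_1}f_1(D,z),\dots,y^{b_p}f_p(D,z)\big)$ is continuous along convergent sequences of marked fans.
\end{enumerate}
These classes are tautological, and are given by the graph sum \eqref{eq:graphsum}.
\end{thm}

The classes are polynomial in $\chi$, so setting $\chi=0$ gives a non-equivariant theory.

\begin{thm}\label{thm:axioms}
Let $2g-2+p>0$ and let $\phi=(\phi_1,\dots,\phi_p)$ be homogeneous elements of $H$.
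\begin{enumerate}
\item $\Omega_{g,p,\beta}$ is $\mathfrak S_p$-equivariant. The class $\Omega_{g,p,\beta}(\phi)$ is homogeneous of complex degree $n(g-1)-\sum_i\beta_i+\sum_a\deg\phi_a$.
\item $\Omega_{0,3,0}(\phi_1,\phi_2,\phi_3)=(\phi_1\phi_2,\phi_3)$, and $\Omega_{0,3,\beta}(\phi_1,\phi_2,1)=0$ for $\beta\ne0$.
\item If $\pi$ forgets the last marking, then
\[
\Omega_{g,p+1,\beta}(\phi,1)=\pi^*\Omega_{g,p,\beta}(\phi),\qquad
\pi_*\Omega_{g,p+1,\beta}(\phi,D_i)=\beta_i\,\Omega_{g,p,\beta}(\phi).
\]
\item If $\xi\colon\Mbar_{g_1,p_1+1}\times\Mbar_{g_2,p_2+1}\to\Mbar_{g,p}$ is a gluing map that divides $\phi$ into $\phi'$ and $\phi''$, then
\[
\xi^*\Omega_{g,p,\beta}(\phi)=\sum_{\beta_1+\beta_2=\beta}\ \sum_{b\in\Bx}
\big(\Omega_{g_1,p_1+1,\beta_1}\otimes\Omega_{g_2,p_2+1,\beta_2}\big)(\phi',\Delta_b,\phi'').
\]
Only finitely many terms are non-zero.
\item If $\xi\colon\Mbar_{g-1,p+2}\to\Mbar_{g,p}$ is the gluing map, then
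\[
\xi^*\Omega_{g,p,\beta}(\phi)=\int_{\Bx}\Omega_{g-1,p+2,\beta}(\phi,\Delta_b)\,d\mu(b).
\]
\end{enumerate}
\end{thm}

The Novikov ring consists of the series $\sum_{\beta\in\NE}c_\beta Q^\beta$ that have finitely many terms below each energy.

\begin{cor}\label{cor:QH}
The formula $(\phi_1\star\phi_2,\phi_3)=\sum_\beta Q^\beta\,\Omega_{0,3,\beta}(\phi_1,\phi_2,\phi_3)$ defines a commutative, associative, unital deformation of $H$ over the Novikov ring. The classes $y^x$ with $x\in N$ span a subring, the quantum cohomology of $\X$.
\end{cor}

\begin{proof}
Fix $b_1$ and $b_2$. If $\supp b_3\subset\sigma$, then Theorem~\ref{thm:existence}(1) fixes $\beta_i$ modulo $\ZZ$ for $i\notin\sigma$. These coordinates determine $\beta$, and $\beta$ determines $b_3$. So only finitely many terms lie below each energy. Associativity follows from Theorem~\ref{thm:axioms}(4) on $\Mbar_{0,4}$. Finally $b_1+b_2+b_3=-\sum d_iv_i$ lies in $N$.
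\end{proof}

\begin{cor}\label{cor:quotients}
Let $X$ be a projective toric manifold with compact torus $\RR^n/\ZZ^n$. Let $A_r$ be finite subgroups of the torus whose uniform measures converge to the Haar measure of a closed subgroup $A$. Then, for fixed degree and fixed untwisted insertions, the classes $|A_r|^{1-2g}\,\mathrm{GW}_{g,p,\beta}$ of $[X/A_r]$ converge. The limit depends only on $X$ and $A$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:existence} to the preimages of $A_r$ and $A$ in $\RR^n$.
\end{proof}

We turn to genus zero. Write $\langle\cdots\rangle_{0,p,\beta}$ for the integral of $\Omega_{0,p,\beta}$. Fix $s_1,\dots,s_k\in\Lambda$ and variables $q_1,\dots,q_k$. Call a term $q^lQ^\beta\phi$, with $\phi$ in the sector $b$, \emph{admissible} if
\[
\beta\in\NE\qquad\text{and}\qquad\beta+\Psi(b)-\sum_al_a\Psi(s_a)\in\ZZ^m .
\]
As in the proof of Corollary~\ref{cor:QH}, finitely many admissible triples $(l,\beta,b)$ lie below each value of $|l|+E(\beta)$. Let $\bt(z)$ be a series of admissible terms with coefficients in $H[z]$ and with no term for $(l,\beta)=(0,0)$. The corresponding point of the \emph{Givental cone} is
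\[
\J(\bt)=-z+\bt(z)+\sum_{p,\beta,\alpha}\frac{Q^\beta}{p!}
\Big\langle\frac{\phi_\alpha}{-z-\bar\psi},\bt(\bar\psi),\dots,\bt(\bar\psi)\Big\rangle_{0,p+1,\beta}\phi^\alpha .
\]
Here $\phi_\alpha$ and $\phi^\alpha$ run over dual bases of $H_{\hat b}$ and $H_b$, for all $b$, and we expand in $z^{-1}$. By Theorem~\ref{thm:existence}(1) every term of $\J(\bt)$ is admissible, and each coefficient of $q^lQ^\beta z^{j}$ is a finite sum.

\begin{defn}
The \emph{$I$-function} is
\[
I(z)=z\sum_{l,\lambda}\frac{q^l\,Q^{\lambda+\sum_al_a\Psi(s_a)}}{l!\,z^{|l|}}
\prod_{i=1}^m\frac{\prod_{a\equiv\lambda_i,\ a\le0}(D_i+az)}{\prod_{a\equiv\lambda_i,\ a\le\lambda_i}(D_i+az)}\;
y^{\sum_i\langle-\lambda_i\rangle v_i}.
\]
The sum is over $l\in\ZZ_{\ge0}^k$ and $\lambda\in\RR^m$ such that $\sum\lambda_iv_i+\sum l_as_a=0$ and $\{i:\lambda_i\notin\ZZ_{\ge0}\}$ is a cone. Congruences between real numbers are taken modulo $\ZZ$.
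\end{defn}

For a rational stacky fan this is the extended $I$-function of \cite{CCIT}, with the divisor variables set to zero.

\begin{thm}[Mirror Theorem]\label{thm:mirror}
For every stacky fan and all $s_1,\dots,s_k\in\Lambda$, the series $I(-z)$ lies on the Givental cone. That is, $I(-z)=\J(\bt)$, where $-z+\bt(z)$ is the polynomial part of $I(-z)$.
\end{thm}

\begin{ex}\label{ex:wps}
Let $m=n+1$ and $\sum w_iv_i=0$, where the $w_i$ are positive real numbers. Take $k=0$. Then
\[
I(z)=z\sum_{\theta}\frac{Q^{\theta w}\;y^{\sum_i\langle-\theta w_i\rangle v_i}}{\prod_i\prod_{a\equiv\theta w_i,\ 0<a\le\theta w_i}(D_i+az)},
\]
summed over all $\theta\ge0$ such that some $\theta w_i$ is an integer. The terms with $\theta>0$ are $O(z^{-1})$, so $\bt=0$. This series therefore gives all genus-zero one-point descendant invariants of the weighted projective space with weights $w$.
\end{ex}

\section{The Graph Sum}\label{sec:graphs}

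Fix a generic $\chi$. We write the vertex and edge terms of the localization formula in a form that makes sense for real ages and is continuous in them.

\subsection{Vertex Classes}

Fix $\sigma$. For $x\in\RR^n/N_\sigma$ and $k\ge1$ put
\[
\gamma_k(x)=\frac{(-1)^{k-1}}{k(k+1)}\sum_{i\in\sigma}\frac{B_{k+1}(\langle x_i^\sigma\rangle)}{(u_i^\sigma)^k},
\qquad
\mathsf R(x,z)=\exp\sum_{k\ge1}\gamma_k(x)z^k,
\]
where $B_{k+1}$ is the Bernoulli polynomial. The $\gamma_k$ are continuous, since $B_{k+1}(0)=B_{k+1}(1)$. Also $\mathsf R(x,z)\mathsf R(-x,-z)=1$. For $2g-2+p>0$ and $x_1,\dots,x_p\in G_\sigma$ with sum zero, define
\begin{multline}\label{eq:vertex}
\sC_g^\sigma(x_1,\dots,x_p)=\vol_\sigma^{2g-1}e_\sigma^{g-1}\sum_A\frac1{|\Aut A|}\int\xi_{A*}\bigg[\prod_{\text{vertices}}e^{-\sum_k\gamma_k(0)\kappa_k}\\
\times\prod_{a=1}^p\mathsf R(x_a,\psi_a)\prod_{\text{edges}}\frac{1-\mathsf R(x,\psi)\mathsf R(-x,\psi')}{\psi+\psi'}\bigg].
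\end{multline}
The sum is over stable graphs $A$ of genus $g$ with $p$ legs, and $\xi_A$ is the gluing map. The two halves of an edge carry labels $x$ and $-x$ in $G_\sigma$, and the labels at each vertex add up to zero. Such a labelling is determined by its values on the edges outside a spanning tree. We integrate these values against the Haar probability measure of $G_\sigma$.

Once the spanning trees are fixed, \eqref{eq:vertex} makes sense for all $x_a\in\RR^n/N_\sigma$ with sum zero. It is jointly continuous in the $x_a^\sigma$, the $u_i^\sigma$ and the Haar measure.

Put $p_\sigma(x)=\prod_{i\in\sigma}(u_i^\sigma)^{\langle x_i^\sigma\rangle}$, and suppose that $G_\sigma$ is finite. The Gromov--Witten class of the chart $[\CC^n/G_\sigma]$, with the identity classes of the sectors $x_a$ inserted, is then
\begin{equation}\label{eq:chiodo}
(|G_\sigma|/\vol_\sigma)^{2g-1}\,\sC_g^\sigma(x_1,\dots,x_p)\prod_ap_\sigma(x_a).
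\end{equation}
This is the Grothendieck--Riemann--Roch formula of \cite{Chiodo,Tseng} for the $n$ coordinate line bundles, exponentiated and pushed forward as in \cite[\S2]{JPPZ}.

\begin{lem}\label{lem:vertexgluing}
The pullback of $\sC_g^\sigma$ by a separating gluing map is $\delta_\sigma\,\sC^\sigma_{g_1}(\dots,x)\otimes\sC^\sigma_{g_2}(-x,\dots)$, where $x$ makes the labels on each side add up to zero. Its pullback by the non-separating gluing map is $\delta_\sigma\int_{G_\sigma}\sC_{g-1}^\sigma(\dots,x,-x)\,d\mu(x)$.
\end{lem}

\begin{proof}
Let $e_\sigma(x)$ be the product of the $u_i^\sigma$ over those $i\in\sigma$ with $x_i^\sigma\in\ZZ$. Then
\begin{equation}\label{eq:pp}
p_\sigma(x)\,p_\sigma(-x)\,e_\sigma(x)=e_\sigma .
\end{equation}
If $G_\sigma$ is finite, the identity classes of the sectors $x$ and $-x$ pair to $(|G_\sigma|e_\sigma(x))^{-1}$. By \eqref{eq:chiodo} and \eqref{eq:pp}, the Lemma is then the pair of gluing axioms for $[\CC^n/G_\sigma]$. In general the subgroups of $r!$-torsion points of $G_\sigma$ are finite and equidistribute in $G_\sigma$. The Lemma follows by continuity.
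\end{proof}

\subsection{Edge Weights}

For $s\in\RR$ define a rational function $P_s(u,z)$ of $z$ by
\begin{equation}\label{eq:P}
P_s(u,z)=u^s\quad(0\le s\le1),\qquad P_{s+1}(u,z)=(u+sz)P_s(u,z).
\end{equation}
The two rules agree at $s=0$, so $P_s$ is continuous in $s$. The product $P_s(u,z)P_{1-s}(u,-z)$ is periodic in $s$, and so
\begin{equation}\label{eq:reflection}
P_s(u,z)P_{1-s}(u,-z)=u .
\end{equation}
For $x\in\RR^n$ set $P_x^\sigma(z)=\prod_{i\in\sigma}P_{x_i^\sigma}(u_i^\sigma,z)$.

\begin{defn}
Let $\sigma=\tau\cup\{j\}$ and $\sigma'=\tau\cup\{j'\}$ be adjacent maximal cones. An \emph{edge} $e$ from $\sigma$ to $\sigma'$ is an element $x=x_e$ of $\RR^n/N_\tau$ such that $c_e=-x_j^\sigma$ is positive. Its \emph{degree} is $\beta_e=x^{\sigma'}-x^\sigma$. We put
\[
\omega_e=\frac{u_j^\sigma}{c_e},\qquad
\rho_e=\frac1{c_e}\,\frac{P^\sigma_{x+v_j}(\omega_e)}{P_x^{\sigma'}(\omega_e)},\qquad
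K_e=\delta_{\sigma'}\rho_e .
\]
The reverse edge $\bar e$ goes from $\sigma'$ to $\sigma$ and has $x_{\bar e}=-x$.
\end{defn}

Note that $\beta_e$ is $c_e$ times a non-zero element of $\NE$ that depends only on $\sigma$ and $\sigma'$. Both $c_e\vol_\sigma$ and $c_{\bar e}\vol_{\sigma'}$ equal the absolute determinant of $x$ and the $v_i$, $i\in\tau$. The number $\omega_e$ is the unique one for which $\chi+\omega_ex$ lies in the complex span of $\tau$. Hence $\omega_{\bar e}=-\omega_e$, and
\begin{equation}\label{eq:wall}
u_i^\sigma+x_i^\sigma\omega_e=u_i^{\sigma'}+x_i^{\sigma'}\omega_e\qquad\text{for all }i.
\end{equation}

\begin{lem}\label{lem:edge}
The weight $\rho_e$ is well defined and depends continuously on $(v,x)$. We have $K_e=K_{\bar e}$. The product $c_e\rho_e$ is bounded when $c_e$ is bounded above, locally uniformly in $v$.
\end{lem}

\begin{proof}
The linear factors in $\rho_e$ with index in $\tau$ are non-zero because $\chi$ is generic. Those with index $j$ or $j'$ are non-zero integer multiples of $\omega_e$. Thus $\rho_e$ is finite and continuous. Replacing $x$ by $x+v_i$, with $i\in\tau$, multiplies its numerator and denominator by the two sides of \eqref{eq:wall}. So $\rho_e$ depends only on $x$ modulo $N_\tau$.

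Put $\tilde x=x+\sum_{i\in\tau}v_i$. By \eqref{eq:reflection},
\[
\rho_{\bar e}=\frac{e_{\sigma'}}{c_{\bar e}\,e_\sigma}\,\frac{P^\sigma_{\tilde x+v_j}(\omega_e)}{P^{\sigma'}_{\tilde x}(\omega_e)}
=\frac{\delta_{\sigma'}}{\delta_\sigma}\,\rho_e .
\]
This gives $K_e=K_{\bar e}$.

By compactness, it remains to bound $c_e\rho_e$ for small $c_e$. Choose the lift of $x$ with $0\le x_i^\sigma<1$ for $i\in\tau$. Every subscript $s$ that occurs in $\rho_e$ is then within $O(c_e)$ of $[0,1]$, and those with index $j$ or $j'$ lie in $[0,1]$. Apart from bounded powers of the weights, the only factors of $c_e\rho_e$ are $(u_i^{\sigma'}+a\omega_e)^{\pm1}$, with $i\in\tau$ and $a=O(c_e)$. Here $a\omega_e$ is a bounded real multiple of $u_{j'}^{\sigma'}$. So these factors are bounded.
\end{proof}

\subsection{Graphs and Flows}

Fix a marked fan and insertions $\phi_a\in H_{b_a}[z]$. A \emph{graph} $\Gamma$ is a connected graph with $p$ numbered legs, in which each vertex $w$ carries a genus $g_w$ and a maximal cone $\sigma_w$. We require that:
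\begin{itemize}
\item the two ends of each edge carry adjacent cones;
\item $\supp b_a\subset\sigma_w$ if the leg $a$ is attached to $w$;
\item $g=h+\sum_wg_w$, where $h$ is the first Betti number of $\Gamma$.
\end{itemize}
A vertex is \emph{stable} if its valence, counting legs, exceeds $2-2g_w$. A graph without edges is required to have a stable vertex.

A \emph{flow} on $\Gamma$ makes each oriented edge into an edge in the sense above, with $x_e\in\Lambda/N_\tau$ and $x_{\bar e}=-x_e$. It must satisfy
\begin{equation}\label{eq:balance}
\sum_{e\text{ leaving }w}x_e+\sum_{a\text{ at }w}b_a=0\quad\text{in }G_{\sigma_w}
\end{equation}
at each vertex. Its degree is $\sum\beta_e$, summed over unoriented edges.

To parametrize flows, lift each $x_e$ to $\Lambda$. The left side of \eqref{eq:balance} becomes $\sum_i\nu_{w,i}v_i$, where $\nu_w\in\ZZ^m$ is supported on $\sigma_w$. Taking $\sigma_w$-coordinates and summing over $w$ shows that the degree is $\sum_a\Psi(b_a)-\sum_w\nu_w$. So the degree is $\beta$ exactly when
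\begin{equation}\label{eq:nu}
\sum_w\nu_w=-d .
\end{equation}
Fix such a $\nu$, an orientation and a spanning tree. Let $\eta\in\Lambda^h$ be the values of the lifts on the edges outside the tree. Since $\beta\in\LL$, the lifted equations have a unique solution for each $\eta$. The remaining $x_e$ are integer combinations of the entries of $\eta$, the $v_i$ and the $b_a$, with coefficients that depend only on $\Gamma$, the tree and $\nu$. We give the set of flows of degree $\beta$ the measure that is locally $\mu^h$ in the coordinates $\eta$. A change of tree is unimodular, so it does not affect this measure.

The weight of a stable vertex $w$, with $\sigma=\sigma_w$, is
\[
W_w=\sC^{\sigma}_{g_w}\big((x_e),(b_a)\big)\prod_{e\text{ leaving }w}\frac1{\omega_e-\psi_e}\prod_{a\text{ at }w}\phi_{a,\sigma}(\psi_a).
\]
There are three kinds of unstable vertex. With edges oriented away from $w$, their weights are:
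\begin{equation}\label{eq:unstable}
W_w=\frac1{\delta_\sigma}\times
\begin{cases}
\omega_e&\text{for a \emph{free end} (one edge)},\\
\phi_{a,\sigma}(-\omega_e)&\text{for a \emph{marked end} (one edge and one leg)},\\
(\omega_e+\omega_{e'})^{-1}&\text{for a \emph{joint} (two edges)}.
\end{cases}
\end{equation}
At a joint, $\omega_e+\omega_{e'}$ is a positive combination of the $u_i^\sigma$ with at most two terms, and so is non-zero.

Let $\mathrm{st}_\Gamma$ be the map from the product of the moduli spaces of the stable vertices to $\Mbar_{g,p}$ given by gluing and stabilizing. Define
\begin{equation}\label{eq:graphsum}
\Omega_{g,p,\beta}(\phi_1,\dots,\phi_p)=\sum_\Gamma\frac1{|\Aut\Gamma|}\int_{\text{flows of degree }\beta}\mathrm{st}_{\Gamma*}\Big(\prod_eK_e\prod_wW_w\Big).
\end{equation}
We show in Section~\ref{sec:continuity} that this converges. By \eqref{eq:balance} it does not depend on the choice of logarithms. If $\beta-\sum\Psi(b_a)\notin\ZZ^m$ there are no flows of degree $\beta$, and we define the class to be zero.

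\begin{prop}\label{prop:rational}
For a rational stacky fan, \eqref{eq:graphsum} equals $\covol(N)^{2g-1}\,\mathrm{GW}_{g,p,\beta}(\phi_1,\dots,\phi_p)$.
\end{prop}

\begin{proof}
We use the virtual localization formula \cite{GP}, with the fixed loci and normal bundles computed in \cite[Theorem~9.32]{Liu}. By \cite[\S3.5]{CCIT}, the invariant maps that join the fixed points $\sigma$ and $\sigma'$ correspond to the edges with $x_e\in N/N_\tau$, and have degree $\beta_e$. Liu's decorated graphs are therefore our graphs with flows. In the notation of \cite[\S6]{CCIT}, her formula assigns the following weights, and divides by automorphisms.

A stable vertex has the weight $W_w$, with \eqref{eq:chiodo} in place of $\sC^\sigma_{g_w}$ and with the restriction $\phi_{a,\sigma}/p_\sigma(b_a)$ in place of $\phi_{a,\sigma}$. An unstable vertex has the weight \eqref{eq:unstable}, with the same change of insertion and with $|G_\sigma|e_\sigma(x_e)$ in place of $\delta_\sigma$. An edge, together with its two flags, has weight
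\[
|G_{\sigma'}|\,e_{\sigma'}(x)\cdot\frac1{c_e}\prod_{i=1}^m
\frac{\prod_{a\equiv-x_i^\sigma,\ a\le0}(u_i^\sigma-a\omega_e)}{\prod_{a\equiv-x_i^\sigma,\ a\le\beta_{e,i}}(u_i^\sigma-a\omega_e)},
\]
where the vanishing factor with $i=j$ and $a=c_e$ is omitted. The expression after the dot is the recursion coefficient of \cite[\S6]{CCIT}. By \eqref{eq:P} and \eqref{eq:wall} it equals $\rho_e\,p_{\sigma'}(x)/p_\sigma(x)$.

Now move each factor $p_\sigma$ from its vertex to the adjacent edge or leg, using \eqref{eq:pp} at unstable vertices. We obtain the weights $K_e$ and $W_w$, except that every $\vol_\sigma$ is replaced by $|G_\sigma|=\vol_\sigma/\covol(N)$. The total exponent of these volumes is
\[
\#\{\text{edges}\}+\sum_w(2g_w-1)=2g-1-h .
\]
Our measure on flows is $\covol(N)^h$ times counting measure. This proves the Proposition.
\end{proof}

\begin{ex}
Let $n=1$, $v_1=1$ and $v_2=-\alpha$, with $\alpha>0$ irrational. Then $\Lambda=\RR$. Take $0<b<\min(1,\alpha)$ and $\beta=(b,b/\alpha)$, and consider $\Omega_{1,2,\beta}(y^b,y^{-b})$. Three graphs contribute. Two have a single edge and a vertex of genus one. The third has two edges, with $c_e=c$ and $c_e=b-c$. In $H^0(\Mbar_{1,2})$ they give $1$, $\alpha$ and $0$, whose sum is $\mu(\Bx)$. Their integrals over $\Mbar_{1,2}$ are
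\[
\frac{b^3}{24\chi^2},\qquad\frac{b^3}{24\chi^2},\qquad-\frac1{2\chi^2}\int_0^bc(b-c)\,dc=-\frac{b^3}{12\chi^2}.
\]
The poles cancel, as Theorem~\ref{thm:existence} requires, and the integral over flows is needed for this.
\end{ex}

\section{Proof of Theorem~\ref{thm:existence}}\label{sec:continuity}

\subsection{Finiteness}

A \emph{chain} is a path $e_1,\dots,e_L$ in $\Gamma$ whose interior vertices are joints. If its vertices carry the cones $\sigma_0,\dots,\sigma_L$, then \eqref{eq:balance} says that $x_{e_{s+1}}\equiv x_{e_s}$ modulo $N_{\sigma_s}$.

\begin{lem}\label{lem:finite}
For fixed $g$ and $p$, only finitely many graphs carry a flow whose energy is below a given bound. This holds locally uniformly in $v$, and uniformly in $\Lambda$ and the $b_a$.
\end{lem}

\begin{proof}
Consider first a chain with $\sum_s\|\beta_{e_s}\|_\infty<\frac14$. Lift $x_{e_1}$ to a vector $x$ with $\|x^{\sigma_0}\|_\infty\le\frac12$. We claim that $x$ lifts every $x_{e_s}$. Suppose that it lifts the first $s$ of them. Then $x^{\sigma_s}=x^{\sigma_0}+\beta_{e_1}+\dots+\beta_{e_s}$ has norm less than $\frac34$. Let $j$ be the ray of $\sigma_s$ that is not in $\sigma_{s+1}$. The numbers $x_j^{\sigma_s}$ and $-c_{e_{s+1}}$ differ by an integer of absolute value less than $1$, so they are equal. This proves the claim.

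It follows that $E(\beta_{e_s})=\varphi_{\sigma_s}(x)-\varphi_{\sigma_{s-1}}(x)$, where $\varphi_\sigma$ is the linear function that agrees with $\varphi$ on $\sigma$. These energies are positive, so the $\sigma_s$ are distinct. Thus a chain with as many edges as there are maximal cones has energy at least a fixed positive constant. A bound on the energy therefore bounds the lengths of all chains.

An edge that leaves a free end has $c_e\in\ZZ_{>0}$, so the number of free ends is bounded too. Together with $g$ and $p$, this bounds the number of vertices that are not joints, and the number of maximal chains.
\end{proof}

\subsection{Edges of Small Degree}

For fixed $\Gamma$ and $\nu$, the integrand in \eqref{eq:graphsum} makes sense for all $\eta\in(\RR^n)^h$ such that every $c_e$ is positive. Denote it by $W(\eta)$.

\begin{lem}\label{lem:small}
If $\Gamma$ has an edge, then $\|W(\eta)\|\le C\min_ec_e$. The constant $C$ can be chosen uniformly along a convergent sequence of marked fans.
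\end{lem}

\begin{proof}
The total degree is $\beta$, so the $c_e$ are bounded above. The vertex classes are bounded, and $K_e=O(1/c_e)$ by Lemma~\ref{lem:edge}. Recall that $c_e$ and $c_{\bar e}$ are comparable. At a joint, the two weights $u_i^\sigma$ that occur are equal or independent over $\RR$. So the weight of the joint is $O(\min(c_e,c_{e'}))$.

Since $(g,p)\ne(1,0)$, the graph is not a cycle of joints. Its edges are therefore partitioned into maximal chains. Take one of them, write $c_s=c_{e_s}$, and fix an index $t$. Bound $\min(c_s,c_{s+1})$ by $c_{s+1}$ for $s<t$, and by $c_s$ for $s\ge t$. The edges and joints of the chain then contribute
\[
O\bigg(\frac{\prod_{s<L}\min(c_s,c_{s+1})}{c_1\cdots c_L}\bigg)=O\Big(\frac{c_t}{c_1c_L}\Big).
\]
If the chain starts at a stable vertex, there is a further factor $(\omega_{e_1}-\psi)^{-1}$. This is $O(c_1)$, since $\psi$ is nilpotent. If it starts at a free or marked end, then $c_1$ is congruent to $0$ or to a coordinate of some $\Psi(b_a)$. The supports of the $b_a$ are fixed, so in this case $c_1$ is bounded below and the weight of the end is bounded. The same applies at the other end. Each maximal chain thus contributes $O(c_t)$, for every $t$.
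\end{proof}

\subsection{Continuity}

\begin{prop}\label{prop:continuity}
The sum \eqref{eq:graphsum} converges. For insertions as in Theorem~\ref{thm:existence}(3), and for $\chi$ generic with respect to the limit, it is continuous along convergent sequences of marked fans.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:finite} we may treat one graph at a time. Let $\zeta_0(t)=\max(0,1-|t|)$, so that the integer translates of $\zeta_0$ add up to $1$. Put
\[
\zeta=\prod_e\prod_{i\in\tau}\zeta_0(x_{e,i}^\sigma),
\]
where each edge $e$ is taken with its chosen orientation, leaving $\sigma$ through the wall $\tau$. The sum of $\zeta$ over all lifts of a flow is $1$. Extend $W$ by zero to those $\eta$ for which some $c_e\le0$. The contribution of $\Gamma$ is then $|\Aut\Gamma|^{-1}$ times
\[
\sum_\nu\int_{(\RR^n)^h}\zeta(\eta)W(\eta)\,d\mu^h(\eta).
\]
The sum is over the solutions of \eqref{eq:nu}, and these are the same for every member of the sequence.

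On the support of $\zeta W$ all the lifts $x_e$ are bounded. So only finitely many $\nu$ contribute, and the supports lie in a fixed compact set. The function $\zeta W$ is jointly continuous in $\eta$ and in the marked fan. Where all $c_e$ are positive, this follows from Lemma~\ref{lem:edge} and the continuity of \eqref{eq:vertex}. Where some $c_e$ is negative it is clear, and where some $c_e$ vanishes it follows from Lemma~\ref{lem:small}. Hence the integrands converge uniformly. As the measures converge too, so do the integrals.
\end{proof}

We can now prove Theorem~\ref{thm:existence}. Approximate a marked fan by rational ones, using Lemma~\ref{lem:approx}, and take the $f_a$ to be homogeneous. By Proposition~\ref{prop:rational} the approximating graph sums are multiples of Gromov--Witten classes of proper orbifolds. They are therefore real polynomials in $\chi$ with values in $H^\bullet(\Mbar_{g,p})$. Their degrees are bounded, because the virtual dimension $(1-g)(n-3)+p+\sum d_i$ is constant along the sequence.

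By Proposition~\ref{prop:continuity} these polynomials converge to \eqref{eq:graphsum} at every point of an open set. So they converge coefficientwise, and \eqref{eq:graphsum} is a real polynomial satisfying the same degree bound. The same reasoning, applied to an arbitrary convergent sequence, gives (3). Property (1) holds because it holds for the degree of every flow, and (2) is Proposition~\ref{prop:rational}. The integrand is tautological. Uniqueness follows from Lemma~\ref{lem:approx}. \qed

\section{Proof of Theorem~\ref{thm:axioms}}\label{sec:axioms}

In degree zero the only graphs have no edges, and \eqref{eq:graphsum} gives the first formula in (2). The other statements in (1)--(3) hold for orbifolds \cite{AGV}. They involve only the given sectors and the untwisted one, so they pass to the limit by Lemma~\ref{lem:approx} and Theorem~\ref{thm:existence}.

We prove (4) and (5) from the graph sum, at a generic $\chi$. The argument is modelled on the proof that Givental's group preserves cohomological field theories \cite[\S2]{PPZ}.

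Since $2g-2+p>0$, every graph $\Gamma$ has a stable vertex. Replace each maximal chain between stable vertices by one edge, each chain to a marked end by its leg, and each chain to a free end by an extra leg. This gives a stable graph $A$, and $\mathrm{st}_\Gamma=\pi\circ\xi_A$, where $\pi$ forgets the extra legs. We have $\xi^*\pi_*=\sum_{\xi'}\pi_*\xi'^*$, where $\xi'$ runs over the gluing maps obtained from $\xi$ by distributing the extra legs. By the formula for intersections of boundary strata \cite[Appendix~A]{GP2}, the operator $\xi'^*\xi_{A*}$ is a sum of terms of two kinds:
\begin{itemize}
\item[(a)] the node of $\xi'$ is a new node inside a vertex of $A$, and the class of that vertex is pulled back;
\item[(b)] the node of $\xi'$ is an edge of $A$, and the class is multiplied by $-\psi-\psi'$.
\end{itemize}
On the right sides of (4) and (5), expand $\Delta_b$ by \eqref{eq:diagonal}. We obtain a sum over graphs, or pairs of graphs, with two new legs. These legs lie over the same cone $\sigma$, have opposite labels in $G_\sigma$, and carry a joint factor $\delta_\sigma$.

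By Lemma~\ref{lem:vertexgluing}, the terms (a) are exactly the terms on the right in which both new legs are attached to stable vertices.

Consider a term (b). The edge of $A$ is a chain $e_1,\dots,e_L$ with vertices $w_0,\dots,w_L$. At $w_s$ the integrand has a denominator $\mathsf d_s$, where
\[
\mathsf d_0=\omega_{e_1}-\psi,\qquad
\mathsf d_s=\omega_{e_{s+1}}-\omega_{e_s}\quad(0<s<L),\qquad
\mathsf d_L=-\omega_{e_L}-\psi' .
\]
These telescope:
\[
-\psi-\psi'=\mathsf d_0+\mathsf d_1+\dots+\mathsf d_L .
\]
Multiplying by $\mathsf d_s$, for $0<s<L$, changes the weight of the joint $w_s$ to $\delta_\sigma^{-1}=\delta_\sigma\cdot\delta_\sigma^{-1}\cdot\delta_\sigma^{-1}$. This is the weight obtained by cutting the joint into two marked ends that carry the new legs. Multiplying by $\mathsf d_0$ replaces $(\omega_{e_1}-\psi)^{-1}$ by $1=\delta_\sigma\cdot\delta_\sigma^{-1}$. This is the weight obtained by detaching $e_1$ from $w_0$, with one new leg on $w_0$ and the other on a marked end. The case $s=L$ is the same.

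Conversely, a term on the right in which a new leg lies on a marked end arises from exactly one such cut, as we see by rejoining the two legs. This correspondence respects isomorphisms of graphs with a chosen oriented node, so it matches the automorphism factors.

It remains to compare measures. Regard the pair of new legs as an additional edge, labelled by $b\in G_\sigma$. If it is separating, it belongs to every spanning tree, and the measure on flows is the product of the measures on the two sides. Its label and the degrees of the two sides depend only on $\nu$, so they take finitely many values. This gives (4).

If it is non-separating, choose a spanning tree that omits it. Then $b$ is one of the coordinates $\eta$, or else it is the variable of integration in Lemma~\ref{lem:vertexgluing}. In both cases the measure is $d\mu(b)$ times the measure on flows of the cut graph. All the integrands are bounded, by Lemma~\ref{lem:small} and the estimate $\mathsf d_s=O(1/\min_ec_e)$. Fubini's theorem therefore gives (5). \qed

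\section{Proof of Theorem~\ref{thm:mirror}}\label{sec:mirror}

Following \cite{Brown,CCIT}, we show that $\J(\bt)$ and $I(-z)$ solve the same recursion. Fix a generic $\chi$. For a series $f$ with values in $H$, write $f_\sigma(x,z)$ for its component at $\sigma$ in the sector $x\in G_\sigma$. For a series $T(x,z)$ that is regular at $z=0$, put
\[
\V_\sigma(T)(x,z)=\sum_{p\ge2}\frac{\delta_\sigma}{p!}\sum_{x_1+\dots+x_p=x}\int_{\Mbar_{0,p+1}}
\frac{\sC_0^\sigma(-x,x_1,\dots,x_p)}{-z-\psi_0}\prod_{a=1}^pT(x_a,\psi_a).
\]
The recursion is
\begin{equation}\label{eq:recursion}
\begin{aligned}
f_\sigma&=-z+T_\sigma+\V_\sigma(T_\sigma),\\
T_\sigma(x,z)&=\bt_\sigma(x,z)+\sum_e\frac{Q^{\beta_e}\rho_e}{\omega_e-z}\,f_{\sigma'}(x_e,\omega_e).
\end{aligned}
\end{equation}
The term $-z$ lies in the sector $0$. The sum is over all edges $e$ from $\sigma$ to an adjacent cone $\sigma'$ with $x_e\equiv x$ modulo $N_\sigma$. We consider series of admissible terms whose coefficients at $\sigma$ are rational in $z$, with finite poles only at non-negative real multiples of the $u_i^\sigma$. Since $\omega_e$ is a negative multiple of $u_{j'}^{\sigma'}$, the value $f_{\sigma'}(x_e,\omega_e)$ is defined.

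\begin{prop}\label{prop:J}
$\J(\bt)$ is the unique such solution of \eqref{eq:recursion}.
\end{prop}

\begin{proof}
In genus zero, \eqref{eq:graphsum} is a sum over trees. The component of $\J(\bt)$ at $(\sigma,x)$ has the insertion $\delta_\sigma\epsilon_{\sigma,-x}/(-z-\bar\psi)$ on its first leg. Let $w$ be the vertex that carries this leg.

Suppose that $w$ is a marked end, with edge $e$. It contributes $(\omega_e-z)^{-1}$, and $e$ contributes $\rho_e\delta_{\sigma'}$. Regard $e$ as the first leg of the rest of the tree. The sum over the rest, multiplied by $\delta_{\sigma'}$, is $f_{\sigma'}(x_e,\omega_e)$. Indeed, by \eqref{eq:unstable} a free end gives the term $-z$ and a marked end gives the term $\bt$, while a joint or a stable vertex gives the corresponding tree, all at $z=\omega_e$. So these trees add up to $T_\sigma-\bt_\sigma$.

Suppose that $w$ is stable. Each other leg at $w$ contributes $\bt_\sigma$. By the same computation each branch contributes $T_\sigma-\bt_\sigma$, evaluated at the corresponding $\psi$. So these trees add up to $\V_\sigma(T_\sigma)$.

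For uniqueness, induct on $|l|+E(\beta)$, whose values on admissible terms are finite in number below each bound. Every edge has positive energy, $T_\sigma$ has no constant term, and $\V_\sigma$ is at least quadratic. So \eqref{eq:recursion} expresses each coefficient of $f$ in terms of $\bt$ and earlier coefficients.
\end{proof}

\subsection{The Poles of the $I$-Function}

From now on let $f=I(-z)$. By \eqref{eq:P}, its component at $\sigma$ is
\begin{equation}\label{eq:Isigma}
f_\sigma=-z\sum_{l,\,(\lambda_i)_{i\notin\sigma}}\frac{q^lQ^\beta}{l!\,(-z)^{|l|}}\prod_{i\notin\sigma}\frac1{\lambda_i!\,(-z)^{\lambda_i}}\;P_x^\sigma(z),
\qquad x=\sum_al_as_a+\sum_{i\notin\sigma}\lambda_iv_i .
\end{equation}
All the summation indices are non-negative integers, and the displayed term lies in the sector $x$. Its degree is
\[
\beta=\sum_al_a\big(\Psi(s_a)-s_a^\sigma\big)+\sum_{i\notin\sigma}\lambda_i\big(\Psi(v_i)-v_i^\sigma\big).
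\]
This lies in $\NE$ by convexity, and the term is admissible.

\begin{lem}\label{lem:residue}
The finite non-zero poles of $f_\sigma(x,z)$ are simple. They lie at the points $\omega_e$ that occur in \eqref{eq:recursion}, and
\[
\Res_{z=\omega_e}f_\sigma(x,z)=-Q^{\beta_e}\rho_e\,f_{\sigma'}(x_e,\omega_e).
\]
\end{lem}

\begin{proof}
The poles of $P_x^\sigma$ are the points $u_j^\sigma/c$, where $j\in\sigma$, $c>0$ and $\lambda_j':=-x_j^\sigma-c$ is a non-negative integer. They are distinct because $\chi$ is generic. Such a pole is $\omega=\omega_e$ for the edge with lift $x_e=x+\lambda_j'v_j$. Put $x'=x_e-\lambda_{j'}v_{j'}$. This is the vector that belongs to the term of $f_{\sigma'}$ with index $\lambda'_j$ at $j$ and with the other indices unchanged. The degree of that term is $\beta-\beta_e$.

By \eqref{eq:P} and the definition of $\rho_e$,
\begin{gather*}
\lambda_j'!\,(-\omega)^{\lambda_j'}\Res_{z=\omega}P_x^\sigma=\Res_{z=\omega}P^\sigma_{x_e}=-\rho_e\,P^{\sigma'}_{x_e}(\omega),\\
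P^{\sigma'}_{x_e}(\omega)=\lambda_{j'}!\,(-\omega)^{\lambda_{j'}}P_{x'}^{\sigma'}(\omega).
\end{gather*}
So the residue of our term of $f_\sigma$ is $-Q^{\beta_e}\rho_e$ times the value at $\omega$ of the corresponding term of $f_{\sigma'}$.

For fixed $e$, this is a bijection onto the terms of $f_{\sigma'}(x_e,z)$ with $(x')^{\sigma'}_{j'}\le c_{\bar e}$. Each remaining term contains the factor $u_{j'}^{\sigma'}+c_{\bar e}z$, which vanishes at $\omega$.
\end{proof}

\subsection{The Expansion at $z=0$}

\begin{lem}\label{lem:local}
Let $x_1,\dots,x_r\in\RR^n$, and let
\[
F=-z\sum_{l\in\ZZ_{\ge0}^r}\frac{\mathsf q^l}{l!\,(-z)^{|l|}}\,P^\sigma_{l_1x_1+\dots+l_rx_r}(z),
\]
where the term with index $l$ lies in the sector $\sum l_ax_a$. Expand $F$ at $z=0$, and write $-z+T$ for its regular part. Then its principal part is $\V_\sigma(T)$.
\end{lem}

\begin{proof}
Suppose first that the coordinates $x_a^\sigma$ are rational, so that the $x_a$ generate a finite subgroup $G$ of $\RR^n/N_\sigma$. By \eqref{eq:chiodo} and \eqref{eq:pp}, the assertion is that $F$ lies on the Givental cone of $BG$, twisted by $\CC^n$ and the inverse equivariant Euler class. This is proved in \cite[\S7.3]{CCIT}. Explicitly, take there a fan of projective space that has $\sigma$ as a cone, the lattice $N_\sigma+\sum\ZZ x_a$, and the extension set $\{x_1,\dots,x_r\}$. Then set to zero the variable of the ray outside $\sigma$.

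In genus zero the classes \eqref{eq:vertex} involve no integration, and do not depend on the group. The coefficient of each monomial $\mathsf q^lz^{-j}$ in the assertion is therefore an identity between finite sums of continuous functions of $x_1,\dots,x_r$. It holds on a dense set, and so it holds everywhere.
\end{proof}

Let $-z+\bt$ be the polynomial part of $f$. By partial fractions and Lemma~\ref{lem:residue}, the regular part of $f_\sigma$ at $z=0$ is $-z+T_\sigma$, with $T_\sigma$ as in \eqref{eq:recursion}. By \eqref{eq:Isigma}, $f_\sigma$ is the series $F$ for the vectors $s_a$ and $v_i$, $i\notin\sigma$, after a monomial substitution of variables. Lemma~\ref{lem:local} shows that its principal part is $\V_\sigma(T_\sigma)$. So $f$ satisfies \eqref{eq:recursion}, and Proposition~\ref{prop:J} gives $I(-z)=\J(\bt)$ at every generic $\chi$. The coefficients of both sides, expanded in $z^{-1}$, are polynomial in $\chi$. Theorem~\ref{thm:mirror} follows. \qed

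\end{document}
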